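\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ara}{ara}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Annihilators of $\D$-modules via Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring of polynomials or formal power series over a DVR $V$ of mixed characteristic. Datta, Switala, and Zhang proved that a nonzero $\D(R,V)$-module is faithful over $R$ unless its annihilator is generated by a power of the uniformizer. We give a one-paragraph proof, consisting of a conjugation and a change of variables. It treats polynomials and power series together, and it works over any Noetherian coefficient ring. We also include a direct verification of their example of a top local cohomology module with annihilator $(2)$.
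\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Over a regular local ring containing a field, every nonzero local cohomology module is faithful. This goes back to Huneke and Koh \cite[Lemma 2.2]{HK} in positive characteristic and to Lyubeznik \cite{Lyu} in characteristic zero. Following a conjecture of Lynch \cite{Lynch}, Hochster \cite[Question 6]{Hochster} asked how much of this survives for the top module over other rings.

\begin{question}\label{question}
Let $J$ be an ideal of cohomological dimension $c$ in a Noetherian local domain $R$. Must $\Ann_R(H^c_J(R))$ vanish?
\end{question}

Boix and Eghbali \cite{BE,BEc} studied such annihilators through the simplicity of rings of differential operators. For power series rings and smooth algebras over a DVR $(V,\pi V)$ of mixed characteristic, they showed that the annihilator of a local cohomology module lies in $(\pi)$ whenever $\pi$ does not act bijectively on it \cite[Theorem 4.1]{BE}. Datta, Switala, and Zhang then determined all annihilators of $\D$-modules over polynomial and power series rings over $V$. Our purpose is to give a simpler proof of their theorem.

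\begin{bigthm}[{\cite[Theorem 3.1]{DSZ}}]\label{A}
Let $(V,\pi V)$ be a DVR of mixed characteristic, and let $R$ be $V[x_1,\dots,x_n]$ or $V[[x_1,\dots,x_n]]$. The annihilator in $R$ of a nonzero $\D(R,V)$-module is $(0)$ or $\pi^\ell R$ with $\ell\geq1$.
\end{bigthm}

The proof in \cite{DSZ} has four parts. The $\D(R,V)$-submodules of $R$ are classified, by separate arguments for power series and for polynomials. The $\pi$-saturation of the annihilator is shown to be such a submodule, by clearing factorials. Modules killed by $\pi$ are handled using the simplicity of the ring of differential operators over the residue field. An induction on $\ell$ then finishes the argument.

We need none of these steps. The translation $f(x)\mapsto f(x+t)$ is conjugation by a power series of differential operators, so if $f(x)$ kills a $\D$-module, then so does $f(x+t)$. Replacing $t$ by $t-x$ shows that $f(t)$ kills it too, which says that every coefficient of $f$ does. The only results used are Taylor's formula and the Hilbert basis theorem, and $V$ may be replaced by any Noetherian ring (Theorem \ref{main}). The classification of submodules and the faithfulness of $\D$-modules over a field become corollaries (Remark \ref{corollaries}).

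The ingredients are classical. The Taylor homomorphism is the basic example of a Hasse--Schmidt derivation \cite[\S27]{Mat}, and such derivations are treated as invertible power series of operators in \cite{Nar}. The action of our series $\tau$ on a $\D$-module is Grothendieck's stratification, written in coordinates \cite[\S2]{BO}. The stability of an annihilator under higher derivations also follows from the Leibniz rule by induction, and we claim no novelty for it. The substitution $t\mapsto t-x$ is a variant of the projector $\sum_\alpha(-x)^\alpha\partial^{[\alpha]}$ in \cite[proof of Proposition 8.9]{Katz}. Our contribution is the observation that these devices prove Theorem \ref{A} outright.

The second result of \cite{DSZ} answers Question \ref{question} negatively.

\begin{bigthm}[{\cite[Example 4.2 and Remark 4.3]{DSZ}}]\label{B}
Let $R=\ZZ_2[[x_0,\dots,x_5]]$, where $\ZZ_2$ is the ring of $2$-adic integers, and let $J$ be Reisner's ideal, generated by the monomials \eqref{monomials}. Then $\cd(R,J)=\ara(J)=4$ and $\Ann_R(H^4_J(R))=2R$.
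\end{bigthm}

For completeness we prove this as well. We use Musta\c{t}\u{a}'s description of local cohomology at monomial ideals \cite{Mus} in place of the direct limit of $\Ext$ modules studied in \cite{DSZ}.

Notation is fixed in \S\ref{prelims}, and Theorem \ref{A} is proved in \S\ref{annihilators}. The example occupies \S\ref{example}, on which the earlier sections do not depend.

\section{Preliminaries on differential operators}\label{prelims}

Let $A$ be a commutative Noetherian ring, and let $x=(x_1,\dots,x_n)$ and $t=(t_1,\dots,t_n)$ be indeterminates. The pair $(R,S)$ denotes either
\[
\bigl(A[x],\,A[x,t]\bigr)\qquad\text{or}\qquad\bigl(A[[x]],\,A[[x,t]]\bigr).
\]
In both cases $R$ is Noetherian, and we expand elements of $S$ in powers of $t$ with coefficients in $R$. Note that a polynomial or power series whose coefficients lie in a finitely generated ideal $(g_1,\dots,g_r)$ can be written as $\sum_j g_jh_j$, with the $h_j$ polynomials or power series respectively. One simply expresses each nonzero coefficient in terms of the $g_j$.

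Let $\D=\D(R,A)\subseteq\End_A(R)$ be the ring of $A$-linear differential operators on $R$ \cite[\S16]{EGA}. Modules over it are left modules. The ring $\D$ contains $R$, acting by multiplication, and the divided power derivatives $\partial^{[\alpha]}$ for $\alpha\in\ZZ_{\geq0}^n$. The latter are given by Taylor's formula
\[
f(x+t)=\sum_\alpha\partial^{[\alpha]}(f)\,t^\alpha\in S\qquad(f\in R).
\]
Since $f\mapsto f(x+t)$ is multiplicative, they satisfy the Leibniz rule, which is the identity of operators
\begin{equation}\label{leibniz}
\partial^{[\alpha]}\circ f=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}(f)\,\partial^{[\gamma]}.
\end{equation}

Let $\D[[t]]$ be the ring of power series in central variables $t$ over $\D$, so that $S\subseteq R[[t]]\subseteq\D[[t]]$, and put
\[
\tau=\sum_\alpha\partial^{[\alpha]}\,t^\alpha\in\D[[t]].
\]
The constant term of $\tau$ is $1$, so $\tau$ is a unit, with inverse $\sum_{k\geq0}(1-\tau)^k$. The identities \eqref{leibniz} say, coefficient by coefficient, that $\tau f=f(x+t)\,\tau$. Thus
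\begin{equation}\label{conjugation}
f(x+t)=\tau f\tau^{-1}\quad\text{in }\D[[t]],\text{ for every }f\in R.
\end{equation}

\section{The annihilator of a $\D(R,A)$-module}\label{annihilators}

We keep the notation of \S\ref{prelims}.

\begin{thm}\label{main}
For every $\D(R,A)$-module $M$, we have $\Ann_R(M)=\Ann_A(M)\,R$.
\end{thm}

\begin{proof}
Write $I=\Ann_R(M)=(g_1,\dots,g_r)$, and let $f=\sum_\alpha a_\alpha x^\alpha\in I$, with $a_\alpha\in A$. Each coefficient of $\tau f\tau^{-1}$ is a finite sum of operators $d\circ f\circ d'$ with $d,d'\in\D$, and so kills $M$. By \eqref{conjugation}, all coefficients of $f(x+t)$ with respect to $t$ therefore lie in $I$. Hence
\[
f(x+t)=\sum_{j=1}^r g_j(x)\,h_j(x,t)\qquad\text{for some }h_j\in S.
\]
Substitute $t-x$ for $t$. This is an $R$-algebra endomorphism of $S$, also in the power series case, because the $t_i-x_i$ have no constant term. We obtain
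\[
f(t)=\sum_{j=1}^r g_j(x)\,h_j(x,t-x).
\]
The coefficient of $t^\alpha$ is $a_\alpha$ on the left and belongs to $I$ on the right. So every $a_\alpha$ lies in the finitely generated ideal $I\cap A=\Ann_A(M)$, and $f\in\Ann_A(M)\,R$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $A=V$. If $M\neq0$, then $\Ann_V(M)$ is a proper ideal of $V$, so it is $(0)$ or $\pi^\ell V$ with $\ell\geq1$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{corollaries}
When $A$ is a field, Theorem \ref{main} says that nonzero $\D$-modules are faithful over $R$, which is \cite[Proposition 2.1]{DSZ}. For any $A$, a $\D$-submodule $I\subseteq R$ is the annihilator of the $\D$-module $R/I$, so $I=(I\cap A)R$. For $A=V$ this is \cite[Theorem 3.2]{DSZ}. Conversely, for each ideal $\mathfrak a\subseteq A$, the ideal $\mathfrak aR$ is the annihilator of the $\D$-module $R/\mathfrak aR$.
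\end{remark}

\section{Reisner's example revisited}\label{example}

Let $B=\ZZ[x_0,\dots,x_5]$ and $\fm=(2,x_0,\dots,x_5)$, so that $R=\ZZ_2[[x_0,\dots,x_5]]$ is the $\fm$-adic completion of $B$. In either ring, $J$ denotes the ideal, going back to \cite{Rei}, generated by the following monomials $m_1,\dots,m_{10}$:
\begin{equation}\label{monomials}
\begin{array}{lll}
x_0x_3x_5,&&\\
x_0x_1x_3,& x_0x_4x_5,& x_2x_3x_5,\\
x_0x_2x_4,& x_1x_2x_5,& x_1x_3x_4,\\
x_0x_1x_2,& x_1x_4x_5,& x_2x_3x_4.
\end{array}
\end{equation}
Let $G_i$ be the set of indices $v$ such that $x_v$ does not divide $m_i$. These sets are
\[
124,\quad 245,\quad 123,\quad 014,\quad 135,\quad 034,\quad 025,\quad 345,\quad 023,\quad 015.
\]
They are the triangles of a connected simplicial complex $\Delta$ in which the link of each vertex is a pentagon and whose Euler characteristic is $6-15+10=1$. So $\Delta$ is a real projective plane. In particular $H^2(\Delta;\ZZ)\cong\ZZ/2\ZZ$, generated by the cochain dual to any one triangle.

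The next proof is the argument of \cite[Theorem 2.1 and Corollary 2.2]{Mus}, with integer coefficients. It uses the nerve theorem \cite[Theorem 10.6]{Bj}: if a finite simplicial complex is covered by subcomplexes whose nonempty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.

\begin{prop}\label{graded}
The component of $H^4_J(B)$ of degree $a\in\ZZ^6$ is $\ZZ/2\ZZ$ if every coordinate of $a$ is negative, and is zero otherwise.
\end{prop}

\begin{proof}
Let $N=\{v\mid a_v<0\}$, and consider the \v{C}ech complex on $m_1,\dots,m_{10}$. Its summands are indexed by the faces $\sigma$ of the full simplex $\Sigma$ on $\{1,\dots,10\}$. In degree $a$, the summand $B[m_i^{-1}\mid i\in\sigma]$ is zero if some $v\in N$ lies in $G_i$ for all $i\in\sigma$, and is $\ZZ x^a$ otherwise.

If $N=\emptyset$, the degree $a$ part is the augmented cochain complex of $\Sigma$, which is exact. Suppose $N\neq\emptyset$, and let $\Delta_N$ be the subcomplex of $\Delta$ induced on $N$. The faces $\sigma$ contributing zero form the nerve $K$ of the cover of $\Delta_N$ by the simplices $G_i\cap N$. The degree $a$ part is thus the cochain complex of the pair $(\Sigma,K)$, shifted by one, and
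\[
H^4_J(B)_a\cong H^3(\Sigma,K;\ZZ)\cong H^2(K;\ZZ)\cong H^2(\Delta_N;\ZZ).
\]
This is $\ZZ/2\ZZ$ when $N$ contains every vertex. Otherwise $\Delta_N$ omits a triangle. The restriction $H^2(\Delta;\ZZ)\to H^2(\Delta_N;\ZZ)$ is surjective because $\dim\Delta=2$, and it kills the generator dual to that triangle. Hence $H^2(\Delta_N;\ZZ)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{graded}, the module $H^4_J(B)$ is nonzero and is killed by $2$, and each of its elements is killed by a power of each variable. It is therefore $\fm$-torsion, and flat base change gives
\[
H^4_J(R)\cong H^4_J(B)\otimes_BR\cong H^4_J(B).
\]
Local cohomology modules of $R$ are $\D(R,\ZZ_2)$-modules \cite[Example 2.1]{Lyu}, so Theorem \ref{A} yields $\Ann_R(H^4_J(R))=2R$.

We now have $4\leq\cd(R,J)\leq\ara(J)$. It remains to see that the four row sums of \eqref{monomials} generate $J$ up to radical, and here we follow Schmitt and Vogel \cite{SV}. The product of two distinct entries of a row is divisible by an entry of an earlier row: by $x_0x_3x_5$ for the second row, and by one of $x_0x_4x_5$, $x_0x_1x_3$, $x_2x_3x_5$ for the last two. Let $P$ be a prime containing the four sums. If $P$ contains all rows before a given one, then it contains all but at most one entry of that row. Since it contains their sum, it contains them all. Going down the rows gives $J\subseteq P$.
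\end{proof}

\begin{remark}
The Matlis dual of $H^4_J(R)$ is also killed by $2$, so $(0)$ is not among its associated primes. This is the counterexample to \cite[Conjecture 1]{LY} recorded in \cite[Remark 4.7]{DSZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO}
P.~Berthelot and A.~Ogus.
\newblock {\em Notes on crystalline cohomology}.
\newblock Princeton University Press, 1978.

\bibitem{Bj}
A.~Bj\"orner.
\newblock Topological methods.
\newblock In {\em Handbook of combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BE}
A.~F. Boix and M.~Eghbali.
\newblock Annihilators of local cohomology modules and simplicity of rings of differential operators.
\newblock {\em Beitr. Algebra Geom.}, 59:665--684, 2018. Numbering as in arXiv:1511.07780.

\bibitem{BEc}
A.~F. Boix and M.~Eghbali.
\newblock Correction to: Annihilators of local cohomology modules and simplicity of rings of differential operators.
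\newblock {\em Beitr. Algebra Geom.}, 59:685--688, 2018.

\bibitem{DSZ}
R.~Datta, N.~Switala, and W.~Zhang.
\newblock Annihilators of $\D$-modules in mixed characteristic.
\newblock {\em Math. Res. Lett.}, 30(3):721--732, 2023. arXiv:1907.09948.

\bibitem{EGA}
A.~Grothendieck and J.~Dieudonn\'e.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
\newblock {\em Publ. Math. IH\'ES}, 32:5--361, 1967.

\bibitem{Hochster}
M.~Hochster.
\newblock Finiteness properties and numerical behavior of local cohomology.
\newblock {\em Comm. Algebra}, 47(6):1--11, 2019.

\bibitem{HK}
C.~Huneke and J.~Koh.
\newblock Cofiniteness and vanishing of local cohomology modules.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 110(3):421--429, 1991.

\bibitem{Katz}
N.~M. Katz.
\newblock Nilpotent connections and the monodromy theorem: applications of a result of Turrittin.
\newblock {\em Publ. Math. IH\'ES}, 39:175--232, 1970.

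\bibitem{Lynch}
L.~R. Lynch.
\newblock Annihilators of top local cohomology.
\newblock {\em Comm. Algebra}, 40(2):542--551, 2012.

\bibitem{Lyu}
G.~Lyubeznik.
\newblock Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra).
\newblock {\em Invent. Math.}, 113:41--55, 1993.

\bibitem{LY}
G.~Lyubeznik and T.~Yildirim.
\newblock On the Matlis duals of local cohomology modules.
\newblock {\em Proc. Amer. Math. Soc.}, 146(9):3715--3720, 2018.

\bibitem{Mat}
H.~Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge University Press, 1986.

\bibitem{Mus}
M.~Musta\c{t}\u{a}.
\newblock Local cohomology at monomial ideals.
\newblock {\em J. Symbolic Comput.}, 29:709--720, 2000. arXiv:math/0001153.

\bibitem{Nar}
L.~Narv\'aez-Macarro.
\newblock Rings of differential operators as enveloping algebras of Hasse--Schmidt derivations.
\newblock arXiv:1807.10193.

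\bibitem{Rei}
G.~Reisner.
\newblock Cohen--Macaulay quotients of polynomial rings.
\newblock {\em Adv. Math.}, 21(1):30--49, 1976.

\bibitem{SV}
T.~Schmitt and W.~Vogel.
\newblock Note on set-theoretic intersections of subvarieties of projective space.
\newblock {\em Math. Ann.}, 245(3):247--253, 1979.

\end{thebibliography}

\end{document}
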